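\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\J}{\mathcal J}
\renewcommand{\O}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cat}{\mathsf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Quotients of schemes and of algebraic spaces]{The category of schemes is co-well-powered, but the category of algebraic spaces is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

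\begin{abstract}
We prove that the category of schemes is co-well-powered. The target of an epimorphism out of a scheme of size $\kappa$ has size at most $2^{\kappa^{\aleph_0}}$, and this bound is attained for every infinite $\kappa$. We also prove that the categories of separated, of quasi-separated, and of decent algebraic spaces are co-well-powered, but that $\Spec \mathbb C$ has a proper class of quotients in the category of all algebraic spaces.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical fact that an epimorphism of commutative rings cannot increase infinite cardinality \cite{Maz68}. As de Jong observed \cite{deJ}, it follows that the category $\cat{Sch}$ of schemes is \emph{well-powered}: the monomorphisms into a given scheme form a set up to isomorphism. The dual question is whether $\cat{Sch}$ is \emph{co-well-powered}, that is, whether the epimorphisms out of a given scheme form a set up to isomorphism. This is one of the basic smallness conditions of category theory, and it holds in every locally presentable category \cite[Thm.~1.58]{AR94}. For schemes, it does not reduce to a statement about rings, because the restriction of an epimorphism over an open subset of its target need not be an epimorphism. To our knowledge, the question has remained open, both for $\cat{Sch}$ and for the category $\cat{AlgSp}$ of algebraic spaces. We answer it positively for $\cat{Sch}$ and negatively for $\cat{AlgSp}$.

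The closest earlier work concerns the description of epimorphisms, which was asked for on MathOverflow \cite{Bra11}. Romagny, Rydh, and Zalamansky \cite[Sec.~2.1]{RRZ18} characterize the epimorphisms of $\cat{Sch}$ and show that they need not be epimorphisms of $\cat{AlgSp}$. If $f\colon X \to Y$ is an epimorphism of schemes and either $f$ is quasi-compact or $X$ is reduced, then their characterization implies that $\O_Y \to f_*\O_X$ is injective, and this bounds the size of $Y$. In general, $f$ need not even have dense image. Its scheme-theoretic image must then be built by a transfinite process that passes back and forth between the affine open subsets of $Y$, and the problem is to bound the outcome independently of $Y$.

Specifically, we prove that if $X$ has size $\kappa$, then $Y$ has size at most $2^{\kappa^{\aleph_0}}$, and that this bound is optimal for every $\kappa$. For example, a countable disjoint union of spectra of finite rings admits an epimorphism to a scheme with $\beth_3$ points, and it admits none to a scheme with more points. Since a full subcategory may have additional epimorphisms, we treat separately the categories of separated and of quasi-separated schemes, as well as the categories of separated, of quasi-separated, and of decent algebraic spaces. All of them are co-well-powered. The proof is a closing-off argument in the spirit of Gabber's theorem on quasi-coherent sheaves \cite[Tag~077K]{Sta}, but Gabber's cardinal depends on the ambient scheme, and ours depends only on $X$.

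In contrast, we prove that $\Spec \mathbb C$ admits epimorphisms in $\cat{AlgSp}$ to algebraic spaces with arbitrarily many points. These spaces are quotients of schemes whose points are the nodes and the infinite paths of a tree. We show by transfinite induction that two morphisms that agree at one suitable path agree everywhere. The overall plan is that of Schr\"oder's proof that the category of Urysohn spaces is not co-well-powered \cite{Sch83}. In our setting, equalizers need not be locally closed, and the induction is driven by a discontinuous endomorphism of a profinite group.

Throughout, we follow the conventions of \cite{Sta}, except that we impose no cardinality bound on schemes. In particular, algebraic spaces are not assumed to be quasi-separated.

\section{Countably directed families of ideals}

We recall that the diagonal of an algebraic space is representable by schemes and is a monomorphism locally of finite type \cite[Tag~02X4]{Sta}. An algebraic space is \emph{decent} if each of its points is represented by a quasi-compact monomorphism from the spectrum of a field. Schemes are decent, and so are quasi-separated algebraic spaces \cite[Tags~03I8, 03JX]{Sta}. We also recall that a monomorphism from a nonempty scheme to the spectrum of a field is an isomorphism \cite[Tag~03DP]{Sta}.

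\begin{definition}
Let $\theta$ be an infinite cardinal. An affine scheme $T$ is \emph{$\theta$-small} if $|\O(T)| \le \theta$. A \emph{chart} of an algebraic space $Y$ is an affine scheme $V$ together with an \'etale morphism $V \to Y$. The \emph{size} of $Y$ is the least infinite cardinal $\theta$ such that $Y$ is covered by at most $\theta$ charts that are $\theta$-small.
\end{definition}

\'Etale algebras are finitely presented. Hence, if $T$ is $\theta$-small, then so is each affine \'etale $T$-scheme, and there are at most $\theta$ of these up to isomorphism. Furthermore, $T$ has at most $\theta$ quasi-compact open subsets and at most $2^\theta$ points.

\begin{lemma}\label{lem: counting}
Let $\theta$ be an infinite cardinal, let $V$ be a chart of an algebraic space $Y$, and let $T$ be a $\theta$-small affine scheme over $Y$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item If $\size(Y) \le \theta$, then $V$ is $\theta$-small.
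\item If $Y$ is quasi-separated, then there are at most $\theta$ morphisms $T \to V$ over $Y$.
\item If $Y$ is decent, then $\size(T \times_Y V) \le 2^\theta$, and there are at most $2^\theta$ morphisms $T \to V$ over $Y$.
\item The decent algebraic spaces of size at most $\theta$ form a set up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $Y$ by $\theta$-small charts $V_i$. The affine open subschemes of the schemes $V_i \times_Y V$ are $\theta$-small, and finitely many of them form an \'etale cover of $V$. This proves claim (1).

The scheme $P = T \times_Y V$ is \'etale over $T$, so its affine open subschemes are $\theta$-small. A morphism $T \to V$ over $Y$ is a section of $P \to T$. Such a section is an open immersion, and it is determined by its image, which is quasi-compact. If $Y$ is quasi-separated, then $P$ is quasi-compact, and claim (2) follows. If $Y$ is decent, then each field-valued point of $Y$ factors through a quasi-compact monomorphism from the spectrum of a field, so the fibers of $P \to T$ are finite. Thus, $P$ has at most $2^\theta$ points and is covered by at most $2^\theta$ affine open subschemes. Claim (3) follows.

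By (1), a scheme of size at most $\theta$ is glued from at most $\theta$ affine schemes that are $\theta$-small, so claim (4) holds for schemes. By (3), a decent algebraic space of size at most $\theta$ is a quotient $U/R$, where $U$ and $R$ are schemes of size at most $2^\theta$. This proves claim (4).
\end{proof}

\begin{definition}
A nonempty set $\J$ of ideals of a ring is \emph{countably directed} if the intersection of any countably many members of $\J$ contains a member of $\J$.
\end{definition}

Infinite intersections of ideals do not commute with localization in general, but countably directed intersections do.

\begin{lemma}\label{lem: directed}
Let $A \to A'$ be an \'etale ring homomorphism, and let $\J$ be a countably directed set of ideals of $A$. Then $(\bigcap \J)A' = \bigcap_{J \in \J} JA'$.
\end{lemma}

\begin{proof}
We may write $A' = A \otimes_{A_0} A_0'$, where $A_0$ is a finitely generated subring of $A$ and $A_0'$ is \'etale over $A_0$ \cite[Tag~00U2]{Sta}. By Lazard's theorem \cite[Tag~058G]{Sta}, the flat module $A_0'$ is a filtered colimit of finite free $A_0$-modules. We may take the diagram of all linear maps $A_0^r \to A_0'$, which is countable. Hence, $A'$ is the colimit of a countable filtered diagram of finite free $A$-modules.

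Let $a \in A'$ be represented by a vector $v$ in one of these modules. For each ideal $J$, we have $a \in JA'$ iff some transition map $u$ sends $v$ to a vector whose coordinates are all in $J$. Assume that $a \notin (\bigcap\J)A'$. For each $u$, choose $J_u \in \J$ that omits a coordinate of $u(v)$, and then choose $J \in \J$ that is contained in every $J_u$. We find that $a \notin JA'$. The opposite inclusion is clear.
\end{proof}

We say that a morphism $X \to Y$ is \emph{scheme-theoretically dominant} if it does not factor through a proper closed subspace of $Y$. We write $\beth_0(\kappa) = \kappa$ and $\beth_{\xi+1}(\kappa) = 2^{\beth_\xi(\kappa)}$, taking suprema at limit ordinals.

\begin{theorem}\label{thm: charts}
Let $f\colon X \to Y$ be a scheme-theoretically dominant morphism of algebraic spaces, let $\kappa = \size(X)$, and let $\V$ be a set of charts that covers $Y$. Assume one of the following:
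\begin{enumerate}[label=\normalfont(\alph*)]
\item $Y$ is a scheme, $\V$ consists of at most $\kappa$ affine open subschemes, and $\lambda = \kappa^{\aleph_0}$,
\item $Y$ is decent, $|\V| \le \kappa$, and $\lambda = \beth_{\omega_1}(\kappa)$,
\item $Y$ is quasi-separated, and $\lambda = \kappa^{\aleph_0}$.
\end{enumerate}
Then there is a set $\T$ of at most $\lambda$ affine schemes over $Y$, all $\lambda$-small, such that
\begin{equation}\label{eq: embedding}\tag{$\ast$}
\O(V) \longrightarrow \prod_{T \in \T}\ \prod_{\operatorname{Hom}_Y(T,V)} \O(T)
\end{equation}
is injective for each $V \in \V$. This product has at most $\lambda$ factors, so $V$ is $2^\lambda$-small.
\end{theorem}

\begin{proof}
We define an increasing sequence of sets $\T_\xi$ for $\xi < \omega_1$, taking unions at limit ordinals, and we let $\T$ be its union. The set $\T_0$ consists of the empty scheme and of at most $\kappa$ charts that cover $X$. We obtain $\T_{\xi+1}$ from $\T_\xi$ by adding
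\begin{enumerate}[label=\normalfont(\roman*)]
\item for each $T \in \T_\xi$, one affine \'etale $T$-scheme from each isomorphism class,
\item for each $V \in \V$ and each sequence of $Y$-morphisms $T_n \to V$ with $T_n \in \T_\xi$ for $n<\omega$, the $V$-scheme $\Spec \prod_n \O(T_n)$.
\end{enumerate}
In case (c), we restrict step (ii): for each sequence $(T_n)$, we use only one choice of $V$ and of the morphisms $T_n \to V$, if there is any.

In cases (a) and (c), each $\T_\xi$ consists of at most $\lambda$ schemes that are $\lambda$-small, because $\lambda^{\aleph_0} = \lambda$. In case (b), Lemma~\ref{lem: counting}(3) shows inductively that $\T_\xi$ consists of at most $\beth_\xi(\kappa)$ schemes that are $\beth_\xi(\kappa)$-small. In all cases, $|\T| \le \lambda$, and the product in \eqref{eq: embedding} has at most $\lambda$ factors by Lemma~\ref{lem: counting}.

For $V \in \V$, let $\J_V$ be the set of kernels of the homomorphisms $\O(V) \to \O(T)$ that occur in \eqref{eq: embedding}, and let $J_V = \bigcap \J_V$. We show that $\J_V$ is countably directed. Let $T_n \to V$ be $Y$-morphisms with $T_n \in \T$. All the $T_n$ belong to a single $\T_\xi$, so in cases (a) and (b), step (ii) provides the required ideal. In case (c), it provides some $T \in \T$ together with $Y$-morphisms $T_n \to T$. The scheme $T \times_Y V$ is quasi-compact and \'etale over $T$. Let $T'$ be the disjoint union of the members of a finite affine open cover of it. By step (i), we may assume that $T' \in \T$. A function on $V$ that vanishes on $T'$ vanishes on $T \times_Y V$ and hence on every $T_n$, as required.

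Next, let $V, V' \in \V$, and let $W$ be an affine open subscheme of $V \times_Y V'$. Let $J \in \J_V$ arise from $T \to V$. By flatness, $J\O(W)$ is the kernel of $\O(W) \to \O(T \times_V W)$. By step (i), the scheme $T \times_V W$ is isomorphic over $Y$ to a member of $\T$, and it maps to $V'$ over $Y$. Thus, $J_{V'}\O(W) \subseteq J\O(W)$. Since $J$ was arbitrary, Lemma~\ref{lem: directed} yields $J_{V'}\O(W) \subseteq J_V\O(W)$, and equality holds by symmetry.

By \'etale descent, the ideals $J_V$ define a closed subspace of $Y$. For $T \in \T_0$, the ideal $J_V$ vanishes on every affine open subscheme of $T \times_Y V$, again by step (i). Hence, $f$ factors through this closed subspace. Therefore, $J_V = 0$ for all $V \in \V$.
\end{proof}

\section{The category $\cat{Sch}$ is co-well-powered}

The characterization of epimorphisms of schemes that is contained in the next lemma is known \cite[Lem.~2.1.1]{RRZ18}. We repeat the argument because we need it in several categories.

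\begin{lemma}\label{lem: epimorphisms}
Let $\cat C$ be the category of all, of separated, or of quasi-separated schemes, or the category of decent, of separated, or of quasi-separated algebraic spaces. Let $f\colon X \to Y$ be an epimorphism of $\cat C$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item The morphism $f$ is scheme-theoretically dominant.
\item If $\cat C$ consists of all schemes or of all decent algebraic spaces, then $f$ does not factor through a proper open subspace of $Y$.
\item If $\cat C$ is one of the two quasi-separated categories, then $f$ does not factor through a proper open subspace $W$ such that $W \to Y$ is quasi-compact.
\end{enumerate}
Conversely, a morphism of schemes that factors through no proper open subscheme and no proper closed subscheme is an epimorphism of $\cat{Sch}$.
\end{lemma}

\begin{proof}
Let $W$ be a closed or an open subspace of $Y$. If $W$ is closed with ideal sheaf $\mathcal I$, let $Z$ be the relative spectrum of $\O_Y \times_{\O_Y/\mathcal I} \O_Y$. If $W$ is open, let $Z$ consist of two copies of $Y$ that are glued along $W$. In both cases, $W$ is the equalizer of two sections of $Z \to Y$. Thus, it is enough to check that $Z$ belongs to $\cat C$.

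The morphism $Z \to Y$ is representable by schemes, so $Z$ is a scheme if $Y$ is. If $\Spec k \to Y$ is a quasi-compact monomorphism, then so is the morphism from the scheme $Z_k$ to $Z$, and hence, $Z$ is decent if $Y$ is. If $W$ is closed, then $Z \to Y$ is affine, so $Z$ inherits separatedness and quasi-separatedness. If $W$ is open and $W \to Y$ is quasi-compact, then $Z \to Y$ is quasi-separated. This proves claims (1)--(3).

The converse holds because the equalizer of two morphisms of schemes is a closed subscheme of an open subscheme.
\end{proof}

\begin{theorem}\label{thm: positive}
The following categories are co-well-powered. In each of them, an epimorphism $f\colon X \to Y$ with $\size(X) = \kappa$ satisfies the indicated bound:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\cat{Sch}$, with $\size(Y) \le 2^{\kappa^{\aleph_0}}$,
\item decent algebraic spaces, with $\size(Y) \le \beth_{\omega_1+1}(\kappa)$,
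\item separated schemes and separated algebraic spaces, with $\size(Y) \le \beth_2(\kappa^{\aleph_0})$,
\item quasi-separated schemes and quasi-separated algebraic spaces, with $\size(Y) \le \beth_3(\kappa^{\aleph_0})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: counting}(4), it suffices to establish the bounds. In every case, $f$ is scheme-theoretically dominant by Lemma~\ref{lem: epimorphisms}(1). The image of each chart of $X$ is quasi-compact, so $f(X)$ is covered by at most $\kappa$ charts of $Y$. If $Y$ is a scheme, then we may take them to be open subschemes. In cases (1) and (2), these charts cover $Y$ by Lemma~\ref{lem: epimorphisms}(2), and the bounds follow from cases (a) and (b) of Theorem~\ref{thm: charts}.

For the remaining claims, let $\lambda = \kappa^{\aleph_0}$ and $\mu = \beth_2(\lambda)$. Let $\V$ contain one chart from each isomorphism class over $Y$; this is a set by Lemma~\ref{lem: counting}(1). Let $\T$ be given by case (c) of Theorem~\ref{thm: charts}. Every chart of $Y$ is then $2^\lambda$-small.

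Assume that $Y$ is separated. We may suppose that the underlying set of $\O(V)$ is a subset of $2^\lambda$ for each $V \in \V$. To $V$, we attach the ring $\O(V)$ and the set of pairs $(T, \O(V) \to \O(T))$ that occur in \eqref{eq: embedding}. There are at most $\mu$ possibilities for these data. Two charts with the same data are two morphisms from one affine scheme $V$ to $Y$ that agree on all the corresponding morphisms $T \to V$. Their equalizer is a closed subscheme of $V$, whose ideal is zero because \eqref{eq: embedding} is injective. Thus, the two charts coincide. Therefore, $|\V| \le \mu$, which proves claim (3).

Now assume only that $Y$ is quasi-separated. Each quasi-compact open subspace of $Y$ has at most $\mu$ points. We define an increasing sequence $(\W_\xi)_{\xi < \mu^+}$ of sets of at most $2^\mu$ quasi-compact open subspaces, taking unions at limit ordinals. Let $\W_0$ cover $f(X)$. To obtain $\W_{\xi+1}$, consider each set of at most $\mu$ points of $\bigcup \W_\xi$ that is contained in some quasi-compact open subspace of $Y$, and add one such subspace. There are at most $(2^\mu)^\mu = 2^\mu$ sets to consider.

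Let $W$ be the union of all these subspaces, and let $V \subseteq Y$ be any quasi-compact open subspace. Since $V \cap W$ has at most $\mu$ points, it is contained in $\bigcup\W_\xi$ for some $\xi < \mu^+$ and hence in some $V' \in \W_{\xi+1}$. Thus, $V \cap W = V \cap V'$ is quasi-compact. By Lemma~\ref{lem: epimorphisms}(3), $W = Y$. Therefore, $\size(Y) \le 2^\mu$, which proves claim (4).
\end{proof}

We make no claim that the last three bounds are optimal, but the first one is. The example combines the familiar scheme-theoretically dominant morphism $\coprod_n \Spec k[t]/(t^n) \to \Spec k[t]_{(t)}$ with an almost disjoint family, as in Mr\'owka's space \cite{Mro54}.

\begin{theorem}\label{thm: sharp}
Let $\kappa$ be an infinite cardinal, and let $\lambda = \kappa^{\aleph_0}$. There is an epimorphism of schemes $X \to Y$ such that $X$ is a disjoint union of $\kappa$ spectra of finite local rings, while $Y$ has size $2^\lambda$ and has $2^{2^\lambda}$ points.
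\end{theorem}

\begin{proof}
Let $k$ be a finite field, and let $D = k[t]_{(t)}$. For each sequence $v \in \kappa^n$ with $0<n<\omega$, let $D_v = D/(t^n)$. Let $\Lambda$ be the set of functions $\omega \to \kappa$, so that $|\Lambda| = \lambda$. For $\eta \in \Lambda$ and $d \in tD$, let $d_\eta \in \prod_v D_v$ be the element whose coordinate at $v$ is the class of $d$ if $v$ is an initial segment of $\eta$ and is zero otherwise. Let $F = \bigoplus_v D_v$, and let
\[
A = k + F + \sum_{\eta \in \Lambda} \{d_\eta : d \in tD\} \subseteq \prod_v D_v.
\]
This is a subring because $d_\eta d'_{\eta'} \in F$ whenever $\eta \ne \eta'$. Since $\bigcap_n t^nD = 0$, we have $A/F = k \oplus \bigoplus_\eta tD$, and this ring is local with residue field $k$. The points of $\Spec A$ outside of $\Spec A/F$ are those of the schemes $\Spec D_v$. Each element of $F$ is killed by a power of $t_\eta$, so $A[1/t_\eta] = (A/F)[1/t_\eta] = k(t)$. Moreover, $t_\eta t_{\eta'}$ is nilpotent for $\eta \neq \eta'$. Thus, $W = \coprod_{\eta \in \Lambda} \Spec k(t)$ is an open subscheme of $\Spec A$.

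Let $A' = k + (tD)^\Lambda \subseteq D^\Lambda$. This is a local ring of cardinality $2^\lambda$ with residue field $k$. Inverting the element that is $t$ at $\eta$ and zero elsewhere yields $k(t)$. Thus, $W$ is also an open subscheme of $\Spec A'$, and $A' \to \O(W)$ is injective.

Let $Y$ be obtained by gluing $\Spec A$ and $\Spec A'$ along $W$. Let $X$ be the disjoint union of the schemes $\Spec D_v$ and of two copies of $\Spec k$, which map to the closed points of $\Spec A/F$ and of $\Spec A'$. Every point of $Y$ specializes to a point in the image of $X$, so $X \to Y$ factors through no proper open subscheme. If it factors through a closed subscheme, then this subscheme contains $\Spec A$ because $A \subseteq \prod_v D_v$. Hence, it contains $W$, and so it contains $\Spec A'$. By Lemma~\ref{lem: epimorphisms}, $X \to Y$ is an epimorphism.

By Lemma~\ref{lem: counting}(1), $\size(Y) = 2^\lambda$. For each ultrafilter on $\Lambda$, the elements of $A'$ that vanish almost everywhere form a prime ideal, and distinct ultrafilters yield distinct prime ideals. Therefore, $Y$ has $2^{2^\lambda}$ points.
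\end{proof}

\section{Path schemes}\label{sec: paths}

In this section, we fix a field $k$, a profinite abelian group $B$, and an additive map $\tau\colon B \to B$, which need not be continuous. From these data, we construct a scheme $U$ and an algebraic space $Y = U/R$.

Let $K = k(t_i : i \in \ZZ)$ be a rational function field, and let $K_n = k(t_i : i \le n)$. Let $I_n$ be the maximal ideal of the discrete valuation ring $K_{n-1}[t_n]_{(t_n)}$. For $m \le n$, we define subrings of $K$ by
\[
D_{m,n} = K_m \oplus I_{m+1} \oplus \cdots \oplus I_n, \qquad D_m = \bigcup_{n \ge m} D_{m,n}.
\]
Thus, $D_{n,n} = K_n$, and $D_{n-1,n} = K_{n-1}[t_n]_{(t_n)}$. For $m<n$, the ring $D_{m,n}$ is the preimage of $D_{m,n-1}$ under the residue map $D_{n-1,n} \to K_{n-1}$, as in the usual composition of valuations. It follows that $D_{m,n}$ is local with residue field $K_m$ and that the projections $D_m \to D_{m,n}$ are ring homomorphisms.

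\begin{definition}
A \emph{path} is an element of $B^\ZZ$. A \emph{node of level $n$} is a sequence $(s_i)_{i \le n}$ of elements of $B$, and $N_n$ is the set of these nodes. We write $s|m$ for the restriction of a node or a path $s$ to the indices $i \le m$. The \emph{blocks of level $n$} are the sets
\[
[w] = \{s \in N_n : s|(n-2) = w\}, \qquad w \in N_{n-2}.
\]
We give each block the topology of $B^2$, and we topologize $N_n$ as the disjoint union of its blocks.
\end{definition}

In other words, only the last two coordinates of a node vary continuously. The restriction maps $N_n \to N_{n-1}$ are continuous, and they send each block into a block.

\begin{definition}
Let $C \subseteq N_m$ be compact, and let $C_j$ be its preimage in $N_j$ for $j \ge m$. We define $A(C)$ to be the set of functions $f\colon \{x \in B^\ZZ : x|m \in C\} \to D_m$ of the form
\[
f(x) = \sum_{j \ge m} f_j(x|j),
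\]
where the functions $f_m\colon C \to K_m$ and $f_j \colon C_j \to I_j$, for $j > m$, are locally constant with compact support, and all but finitely many of them are zero. For $s \in C_n$, we define
\[
\ev_s\colon A(C) \to D_{m,n}, \qquad \ev_s(f) = \sum_{j=m}^n f_j(s|j).
\]
\end{definition}

The \emph{components} $f_j$ are uniquely determined by $f$. The set $A(C)$ is a $k$-algebra under pointwise operations because $K_{j-1}I_j \subseteq I_j$ and $I_jI_j \subseteq I_j$. The map $\ev_s$ is a homomorphism because it is evaluation at a path through $s$ followed by the projection onto $D_{m,n}$. For each $f$, the value $\ev_s(f)$ is a locally constant function of $s \in C_n$.

Let $U_m$ be the disjoint union of the schemes $\Spec A(C)$, where $C$ ranges over the blocks of level $m$. If a block $C'$ of level $m+1$ lies over $C$, then restriction of functions is a homomorphism $A(C) \to A(C')$. These homomorphisms define a morphism $U_{m+1} \to U_m$.

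\begin{lemma}\label{lem: open immersion}
The morphism $U_{m+1} \to U_m$ is an open immersion. The points of its complement are the kernels of the maps $\ev_s$ for $s \in N_m$. They are pairwise distinct and have residue field $K_m$.
\end{lemma}

\begin{proof}
Let $C'$ be a block of level $m+1$ that lies over $C$. Let $1_{C'}$ be the characteristic function of the set of paths through $C'$, and let $u_{C'} = t_{m+1}1_{C'} \in A(C)$. Restriction to $A(C')$ sends $u_{C'}$ to the unit $t_{m+1}$, and its kernel is killed by $u_{C'}$. If $g \in A(C')$, then $g_{m+1}$ takes finitely many values, so $t_{m+1}^r g_{m+1}$ takes its values in $I_{m+1}$ for large $r$. The extension of $t_{m+1}^r g$ by zero then belongs to $A(C)$. Therefore, $A(C)[1/u_{C'}] = A(C')$. Since $u_{C'}u_{C''} = 0$ for $C' \ne C''$, the morphism $U_{m+1} \to U_m$ is an open immersion.

Let $f \in A(C)$ satisfy $f_m = 0$. Because its components have compact support, $f$ is the sum of finitely many functions $f1_{C'} \in A(C)$. The square of $f1_{C'}$ is a multiple of $u_{C'}$ in $A(C)$, since $I_{m+1}^2 = t_{m+1}I_{m+1}$ and $I_j = t_{m+1}I_j$ for $j > m+1$. Hence, a prime ideal contains all the elements $u_{C'}$ iff it contains the kernel of $f \mapsto f_m$. The quotient by this kernel is the ring of locally constant functions $C \to K_m$, whose spectrum is the profinite space $C$.
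\end{proof}

\begin{definition}
The \emph{path scheme} $U$ is the union of the chain $\cdots \subseteq U_1 \subseteq U_0 \subseteq U_{-1} \subseteq \cdots$ of open immersions.
\end{definition}

\begin{lemma}\label{lem: points}
The points of $U$ correspond bijectively to the nodes and the paths. A node of level $n$ has residue field $K_n$ and belongs to $U_m$ iff $m \le n$. A path $x$ has residue field $K$, belongs to every $U_m$, and is given by evaluation at $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: open immersion}, it remains to describe $\bigcap_n U_n$. A point of this set lies in $\Spec A(C^n)$ for a unique block $C^n$ of each level $n$, and $C^n = [x|(n-2)]$ for a unique path $x$. Conversely, given $x$, the intersection of these affine open subschemes is the spectrum of $\varinjlim_n A(C^n)$. Evaluation at $x$ maps this ring onto $K$ because $A(C^n)$ contains the constants from $K_n$. It is injective because each $f \in A(C^m)$ depends only on the coordinates up to some level, and so its restriction to $A(C^n)$ is constant for large $n$.
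\end{proof}

For a node $s$ of level $n \ge m$, the homomorphism $\ev_s$ defines a morphism
\[
e_{m,s}\colon \Spec D_{m,n} \longrightarrow U_m \subseteq U,
\]
which we call a \emph{segment}. It sends the closed point to $s|m$. The segment $e_{n-1,s}$ is the \emph{edge} of $s$. If $m \le m' \le n' \le n$, then $e_{m',s|n'}$ is the composite of $e_{m,s}$ with the morphism that is induced by $D_{m,n} \to D_{m,n'} \subseteq D_{m',n'}$.

We next let a group act on $U$. Each $\gamma \in B^\ZZ$ acts on paths and nodes by translation, and it acts on $U$ through the isomorphisms $A(C + \gamma|m) \to A(C)$ that send $f$ to the function $x \mapsto f(x+\gamma)$. The \emph{shift} $\sigma$ acts on paths and nodes by $(\sigma x)_i = x_{i-1}$ and on $K$ by $\sigma(t_i) = t_{i+1}$. It acts on $U$ through the isomorphisms $A(\sigma C) \to A(C)$ that send $f$ to $\sigma^{-1} \circ f \circ \sigma$. We obtain an action of $G = B^\ZZ \rtimes \langle\sigma\rangle$ on $U$ over $k$, which induces the evident action on nodes and paths. Translations preserve each $U_m$, and $\sigma(U_m) = U_{m+1}$. Each $g \in G$ carries the edge of $s$ to the edge of $gs$, up to an isomorphism of their domains.

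\begin{definition}
The \emph{$n$th letter} of a path $x$, or of a node $x$ of level at least $n$, is
\[
\ell_n(x) = x_n - \tau(x_{n-1}).
\]
Let $\Gamma_m = \{\gamma \in B^\ZZ : \ell_n(\gamma) = 0 \text{ for all } n > m\}$. For $g = \sigma^i \circ \gamma \in G$, let $U_g$ be the union of the open subschemes $U_m$ such that $\gamma \in \Gamma_m$. Let $R = \coprod_{g \in G} U_g$, and define $R \to U \times U$ on $U_g$ by $u \mapsto (u, gu)$.
\end{definition}

The sets $\Gamma_m$ form an increasing chain of subgroups, $\sigma\Gamma_m = \Gamma_{m+1}$, and each node of level $m$ extends to a unique element of $\Gamma_m$. On paths, $R$ identifies those whose sequences of letters have a common tail up to a shift, as in the groupoid of an endomorphism \cite{Dea95}.

\begin{proposition}\label{prop: quotient}
The scheme $R$ is an \'etale equivalence relation on $U$. The quotient $Y = U/R$ is an algebraic space with at least $|B|$ points.
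\end{proposition}

\begin{proof}
Both projections $R \to U$ are local isomorphisms, and $U_g = U$ when $g$ is the identity. Let $g = \sigma^i \circ \gamma$ and $h = \sigma^j \circ \delta$. Then
\[
g^{-1} = \sigma^{-i} \circ (-\sigma^i\gamma), \qquad hg = \sigma^{i+j} \circ (\sigma^{-i}\delta + \gamma).
\]
The first formula shows that $g(U_g) = U_{g^{-1}}$. Let $u \in U_g$ and $gu \in U_h$. Then $u \in U_m \cap U_{m'}$ for some $m$ and $m'$ with $\gamma \in \Gamma_m$ and $\sigma^{-i}\delta \in \Gamma_{m'}$. Taking the larger of $m$ and $m'$, we find that $u \in U_{hg}$. Thus, the group law of $G$ makes $R$ a groupoid on $U$.

To show that $R \to U \times U$ is a monomorphism, consider two morphisms $T \to R$ with the same composite. Locally on $T$, they are given by one morphism $T \to U_g \cap U_h$ on which $g$ and $h$ agree. It therefore suffices to show that if $g = \sigma^i \circ \gamma$ fixes a field-valued point of $U_g$, then $g$ is the identity. If the underlying point is a node of level $n$, then $i = 0$, $\gamma|n = 0$, and $\gamma \in \Gamma_n$, so $\gamma = 0$. If it is a path, then $g$ acts on its residue field $K$ by $\sigma^{-i}$, so $i = 0$, and again $\gamma = 0$.

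Hence, $Y$ is an algebraic space, and its points are the $R$-classes of points of $U$ \cite[Tags~02WW, 03BW]{Sta}. For each $b \in B$, there is a path $x$ such that $\ell_n(x) = b$ for all $n > 0$. Since the letters of each element of $\bigcup_m \Gamma_m$ are eventually zero, the paths that correspond to distinct elements of $B$ are inequivalent.
\end{proof}

\section{The category $\cat{AlgSp}$ is not co-well-powered}

We will repeatedly use the following standard finiteness property of ring epimorphisms (compare \cite{Maz68}).

\begin{lemma}\label{lem: finite}
Let $A \to H$ be an epimorphism of commutative rings, and let $h \in H$. There is a finite set $F \subseteq A$ such that any two homomorphisms from $H$ to a commutative ring that agree on the image of $F$ also agree on $h$.
\end{lemma}

\begin{proof}
We have $h \otimes 1 = 1 \otimes h$ in $H \otimes_A H$. This ring is the filtered colimit of the rings $H \otimes_{A_0} H$, where $A_0$ ranges over the finitely generated subrings of $A$. The equality thus holds over some $A_0$, and we take $F$ to be a finite set of generators of $A_0$.
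\end{proof}

We keep the notation of Section~\ref{sec: paths}, and we fix two morphisms $p,q\colon Y \to Z$ of algebraic spaces. Let $E \to U$ be the equalizer of the two composites $U \to Z$. It is a base change of the diagonal of $Z$, so $E$ is a scheme and $E \to U$ is a monomorphism locally of finite type. We call a morphism $e \colon T \to U$ \emph{good} if it lifts to $E$. If $e$ factors through $U_g$, then $e$ is good iff $g \circ e$ is good.

For each node $w$ in the image of $E$, we make the following choice. Let $m$ be the level of $w$, and let $C$ be the block that contains $w$. We choose an affine open neighborhood $\Spec H_w \subseteq E$ of the unique point over $w$ that maps into $\Spec A(C)$. Then $A(C) \to H_w$ is an epimorphism of rings. Let $s$ be a node of level $n$ that extends $w$. Since $D_{m,n}$ is local, any lift of $e_{m,s}$ factors through $\Spec H_w$. Hence, $e_{m,s}$ is good iff $\ev_s$ extends to a homomorphism
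\[
\psi_s \colon H_w \to D_{m,n},
\]
and this extension is then unique.

\begin{lemma}\label{lem: letters}
There is a set $S \subseteq B$ such that, for all $m<n$ and all $s \in N_n$, the segment $e_{m,s}$ is good iff $\ell_j(s) \in S$ for all $m < j \le n$.
\end{lemma}

\begin{proof}
We first show that whether the edge of a node is good depends only on the last letter of that node. The shift preserves goodness because $U_\sigma = U$, so it is enough to compare nodes $s, s' \in N_n$ with $\ell_n(s) = \ell_n(s')$. Let $\gamma \in \Gamma_{n-1}$ extend $(s'-s)|(n-1)$. Since $\ell_n(\gamma) = 0 = \ell_n(s'-s)$, we have $\gamma|n = s'-s$. Thus, $\gamma$ carries the edge of $s$ to the edge of $s'$, and the former factors through $U_{n-1} \subseteq U_\gamma$. We let $S$ be the set of last letters of nodes with a good edge.

If $e_{m,s}$ is good, then so is the edge of $s|j$ for $m<j\le n$, because it factors through $e_{m,s}$. We prove the converse by induction on $n$, the case $n = m+1$ being settled. Let $n>m+1$, let $w = s|m$, and let $s' = s|(n-1)$. Assume that $e_{m,s'}$ and the edge of $s$ are good. The lift of the edge to $E$ restricts to a lift of $e_{n-1,s'}\colon \Spec K_{n-1} \to U$. Another lift of $e_{n-1,s'}$ is given by $\psi_{s'}\colon H_w \to D_{m,n-1} \subseteq K_{n-1}$, and the two coincide because $E \to U$ is a monomorphism. Thus, the lift of the edge sends the closed point into $\Spec H_w$, and so it is given by a homomorphism $H_w \to D_{n-1,n}$ whose reduction modulo $I_n$ is $\psi_{s'}$. This homomorphism takes its values in $D_{m,n}$ and extends $\ev_s$. Therefore, $e_{m,s}$ is good.
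\end{proof}

The next lemma drives the transfinite induction. Goodness passes to limits of nodes, but letters need not vary continuously, so a limit can have a new letter.

\begin{lemma}\label{lem: jump}
If $b$ is in the closure of $S \cap \ker\tau$ and $c \in S$, then $b \in S$ and $c - \tau(b) \in S$.
\end{lemma}

\begin{proof}
Let $w$ be the zero node of level $0$, and let $C$ be the block that contains it. For $a \in B$, let $s(a) \in [w]$ be the node of level $2$ whose last two coordinates are $a$ and $c$. Its last two letters are $a$ and $c - \tau(a)$. By Lemma~\ref{lem: letters}, $e_{0,s(a)}$ is good for all $a \in S \cap \ker\tau$.

Let $h \in H_w$, and let $F \subseteq A(C)$ be given by Lemma~\ref{lem: finite}. The map $a \mapsto s(a)$ is continuous, so $b$ has a neighborhood on which $\ev_{s(a)}(f)$ is independent of $a$ for each $f \in F$. Hence, $\psi_{s(a)}(h)$ has the same value for all $a \in S \cap \ker\tau$ in this neighborhood. We call this value $\psi(h)$. For any finitely many elements of $H_w$, the map $\psi$ agrees on them with some $\psi_{s(a)}$, so $\psi\colon H_w \to D_{0,2}$ is a homomorphism. By construction, it extends $\ev_{s(b)}$. Thus, $e_{0,s(b)}$ is good, and we apply Lemma~\ref{lem: letters} again.
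\end{proof}

\begin{lemma}\label{lem: start}
Let $x$ be a path. If the corresponding morphism $\Spec K \to U$ is good, then $\ell_j(x) \in S$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
The lift of $\Spec K \to U$ factors through an affine open subscheme $\Spec H \subseteq E$ that maps into $\Spec A(C)$, where $C$ is the block that contains $x|0$. The resulting homomorphism $H \to K$ extends evaluation at $x$, which takes its values in $D_0$. Since $H$ is a finitely generated $A(C)$-algebra and $K$ is the increasing union of the rings $D_m$, the image of $H$ is contained in $D_m$ for some $m \ge 0$. Thus, the morphism $\Spec D_m \to U_m$ that is given by evaluation at $x$ is good. Every segment $e_{m,x|n}$ factors through it, so $\ell_j(x) \in S$ for all $j > m$.
\end{proof}

\begin{lemma}\label{lem: finish}
If $S = B$, then $p = q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: letters}, all segments are good. Let $w$ be a node of level $m$, and let $C$ be the block that contains it. We regard the maps $\psi_s$, where $s$ extends $w$, as homomorphisms $H_w \to D_m$. Fix $h \in H_w$, and let $F \subseteq A(C)$ be given by Lemma~\ref{lem: finite}. Let $h_m(w) = \psi_w(h)$, and for each node $s$ of level $j>m$ that extends $w$, let
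\[
h_j(s) = \psi_s(h) - \psi_{s|(j-1)}(h).
\]
By uniqueness, $\psi_{s|(j-1)}$ is the composite of $\psi_s$ with the projection onto $D_{m,j-1}$. Hence, $h_j(s) \in I_j$.

The function $h_j$ is locally constant because $\psi_s(h)$ is determined by the values $\ev_s(f)$ for $f \in F$, and likewise for $s|(j-1)$. If $f_j(s) = 0$ for all $f \in F$, then $\psi_s$ and $\psi_{s|(j-1)}$ agree on $F$, so $h_j(s) = 0$. Thus, each $h_j$ has compact support, and all but finitely many of them are zero. They are therefore the components of an element $\Psi(h) \in A(\{w\})$. We have $\ev_s \circ \Psi = \psi_s$ for all $s$, and the maps $\ev_s$ are jointly injective on $A(\{w\})$. It follows that $\Psi\colon H_w \to A(\{w\})$ is a homomorphism that extends the restriction map $A(C) \to A(\{w\})$.

The paths through the block $[w]$ of level $m+2$ are exactly the paths through $w$. Hence, the restriction map $A(C) \to A([w])$ factors through $A(\{w\})$, and so it factors through $H_w$. In other words, the open immersion $\Spec A([w]) \to U$ is good. As $w$ ranges over all nodes, these open subschemes cover $U$. Therefore, $p$ and $q$ agree on the \'etale cover $U$ of $Y$, and $p=q$.
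\end{proof}

It remains to choose $B$ and $\tau$ so that countably many letters generate all the others.

\begin{theorem}\label{thm: negative}
Let $L$ be a field of infinite transcendence degree over its prime field, such as $\mathbb C$. For every infinite cardinal $\alpha$, there is an epimorphism $\Spec L \to Y$ in $\cat{AlgSp}$ such that $Y$ has at least $2^\alpha$ points. In particular, $\cat{AlgSp}$ is not co-well-powered.
\end{theorem}

\begin{proof}
Let $k$ be the prime field of $L$, and choose an embedding $K \subseteq L$. Let $B = \mathbb F_2^{\alpha \times \omega}$ with the product topology. For each ordinal $\beta \le \alpha$, let $Q_\beta$ be the subgroup of vectors whose support is a finite subset of $\beta \times \omega$. Partition $\omega$ into infinite sets $M_n$ for $n<\omega$. For $0<\beta<\alpha$ and $n<\omega$, let $b_{\beta,n}$ be the characteristic function of $\beta \times M_n$, and let $d_{\beta,n}$ be the characteristic function of $\{(\beta,n)\}$.

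The vectors $b_{\beta,n}$ are linearly independent modulo $Q_\alpha$. Indeed, consider a nonempty sum of distinct vectors $b_{\beta,n}$, and fix an index $n$ that occurs in it. Let $\beta'$ be the second largest ordinal that occurs together with $n$, or zero if only one does. Then the sum is equal to $1$ on the infinite set $\{\beta'\} \times M_n$. Hence, there is a linear map $\tau\colon B \to B$ such that
\[
\tau(Q_\alpha) = 0, \qquad \tau(b_{\beta,n}) = d_{\beta,n}.
\]
Let $Y$ be the algebraic space that is obtained from $k$, $B$, and $\tau$. It has at least $2^\alpha$ points by Proposition~\ref{prop: quotient}. Since $Q_1$ is countable, there is a path $x$ such that each element of $Q_1$ is equal to $\ell_j(x)$ for infinitely many $j>0$. We claim that the composite
\[
\Spec L \longrightarrow \Spec K \stackrel{x}{\longrightarrow} U \longrightarrow Y
\]
is an epimorphism.

Let $p,q\colon Y \to Z$ agree on $\Spec L$, and let $E$ and $S$ be as above. The monomorphism $E \times_U \Spec K \to \Spec K$ has a nonempty domain, so it is an isomorphism. By Lemma~\ref{lem: start}, $Q_1 \subseteq S$.

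We prove that $Q_\beta \subseteq S$ for all $1 \le \beta \le \alpha$ by transfinite induction. If $\beta$ is a limit ordinal, then $Q_\beta$ is the union of the preceding groups. For the successor step, assume that $Q_\beta \subseteq S$, where $1 \le \beta<\alpha$. Each $b_{\beta,n}$ is in the closure of $Q_\beta \subseteq S \cap \ker\tau$. By Lemma~\ref{lem: jump}, $S$ is closed under translation by each $d_{\beta,n}$. Since $Q_{\beta+1}$ is generated by $Q_\beta$ and these vectors, $Q_{\beta+1} \subseteq S$. This completes the induction.

Thus, $S \cap \ker\tau$ contains the dense subgroup $Q_\alpha$ of $B$. A final application of Lemma~\ref{lem: jump} yields $S = B$, and so $p=q$ by Lemma~\ref{lem: finish}. Therefore, $\Spec L \to Y$ is an epimorphism. Since $\alpha$ is arbitrary, the epimorphisms out of $\Spec L$ do not form a set up to isomorphism.
\end{proof}

\begin{remark}
Both answers remain the same over an arbitrary nonempty base scheme. The test objects in the proof of Lemma~\ref{lem: epimorphisms} lie over $Y$, so Theorem~\ref{thm: positive} holds for the corresponding categories of objects over the base. For the negative result, we take $k$ to be a residue field of the base and $L = K$ in the proof of Theorem~\ref{thm: negative}.
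\end{remark}

\end{document}
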